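\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Moving planes for stationary varifolds via hyperbolic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haslhofer, Hershkovits and White that a stationary integral varifold with two ends, a double plane at infinity and no triple junctions is a catenoid or a pair of parallel planes. Their proof rests on a Hopf lemma for varifolds, and through it on two Bernstein-type theorems for singular shrinkers.

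We replace these tools by one elementary differential inequality for the hyperbolic distance between two Euclidean minimal hypersurfaces in a halfspace. The argument is the same in all dimensions. It also gives their symmetry theorem for stationary varifolds spanning two convex boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Alexandrov's method of moving planes \cite{Alexandrov} proves symmetry by comparing a hypersurface with its mirror images. Schoen \cite{Schoen} used it to characterize the catenoid among smooth minimal hypersurfaces with two regular ends. Haslhofer-Hershkovits-White \cite{HHW}, building on their work with Choi \cite{CHHW}, showed that the method applies to varifolds, and that it then proves smoothness along with symmetry. The main difficulty is to show that the moving plane cannot run into a singular point. In this paper we give a direct way to do so.

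\subsection{Uniqueness results}

Throughout, $n\ge 2$. A point of a varifold is called a \emph{triple junction} if some tangent cone there is the sum of three halfplanes with a common edge, at angles of $120^\circ$. A stationary varifold $M$ has \emph{at least two ends} if $M\setminus B$ is disconnected for some closed ball $B$. Our purpose is to prove the following result.

\begin{theorem}[{Uniqueness of the catenoid \cite[Thm. 1.3]{HHW}}]\label{thm_catenoid}
Let $M$ be a stationary integral $n$-varifold in $\RR^{n+1}$. Assume that
\begin{enumerate}[\upshape (i)]
\item a plane of multiplicity two is a tangent cone of $M$ at infinity,
\item $M$ has at least two ends, and
\item no point of $M$ is a triple junction.
\end{enumerate}
Then $M$ is a pair of parallel planes or an $n$-dimensional catenoid. In particular, it is smooth and rotationally symmetric.
\end{theorem}

The companion result for varifolds with boundary follows with little extra work.

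\begin{theorem}[{Convex boundaries \cite[Thm. 1.4]{HHW}}]\label{thm_boundary}
Let $\Gamma_1,\Gamma_2$ be smooth, closed, strictly convex hypersurfaces of two parallel hyperplanes $Q_1,Q_2\subset\RR^{n+1}$, and put $\Gamma=\Gamma_1\cup\Gamma_2$. Let $M$ be an integral $n$-varifold with compact connected support that is stationary away from $\Gamma$, has density $1/2$ along $\Gamma$, and has no triple junctions. If $\Gamma$ is symmetric in a hyperplane $P$ perpendicular to the $Q_i$, then so is $M$, and each half of $M\setminus P$ is a smooth graph over part of $P$. For rotationally symmetric $\Gamma$, it follows that $M$ is part of a catenoid.
\end{theorem}

\subsection{A maximum principle for chords}

We say that a stationary varifold $M$ has \emph{smooth boundary} $\Gamma$ if it is stationary away from $\Gamma$, and near $\Gamma$ it is a smooth multiplicity-one hypersurface with boundary $\Gamma$. Points of $\Gamma$ count as regular. The next definition collects everything that can stop a moving plane.

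\begin{definition}[chords]
Fix a unit vector $e$. A pair $(x,y)$ of points of $M$ is a \emph{chord} in direction $e$ if
\begin{enumerate}[\upshape (a)]
\item $x-y$ is a positive multiple of $e$, or
\item $x=y$ is a regular point and $e\in T_xM$, or
\item $x=y$ is a singular point.
\end{enumerate}
The \emph{level} of the chord is $e\cdot(x+y)/2$.
\end{definition}

\begin{theorem}[Maximum principle for chords]\label{thm_chords}
Let $M$ be a compactly supported stationary integral $n$-varifold in $\RR^{n+1}$ with smooth boundary $\Gamma$. Assume that $M$ has density less than $2$ everywhere and has no triple junctions. If $M$ has chords in direction $e$, then their largest level is attained by a chord with an endpoint on $\Gamma$.
\end{theorem}

\noindent\textbf{Description of the method.} We view the halfspace beyond the moving plane as hyperbolic space, and measure the hyperbolic distance there from $M$ to its mirror image. A short computation turns this distance into a subharmonic function, which we use twice. First, the maximum principle bounds the distance from below, uniformly up to the last position of the plane. This bound is scale invariant, so it passes to tangent cones at points of the last plane. Second, on such a cone the subharmonicity forces the distance to be locally constant. The cone is then a plane or a triple junction.

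From the literature, our proof of Theorem \ref{thm_catenoid} takes only basic varifold and elliptic theory and the asymptotics of a single end, all of which are also used in \cite{HHW}. It does not use the Hopf lemma of \cite{HHW}, nor the Jacobi field construction and the Bernstein-type theorems of \cite{CHHW} behind that lemma. It also needs no stratification of the singular set, no enclosed region, no reflection in horizontal planes, and no appeal to Schoen's uniqueness theorem when $n=2$. We bypass the Hopf lemma and do not reprove it, and we do not treat the constant mean curvature results of \cite{HHW}.

Several of the ideas have precedents. Sending a boundary to infinity by a conformal change goes back to Ilmanen \cite{Ilmanen}, and Naff-Zhu \cite{NaffZhu} use this to prove intersection theorems in halfspaces. The result closest to Lemma \ref{lem_distance} is the inequality of Colding-Minicozzi \cite{CM} for the Euclidean distance between minimal hypersurfaces; our proof is a two-point computation in the spirit of \cite{Andrews}. Lemma \ref{lem_cone} uses a coordinate function as a weight, as in \cite{Brendle,NaffZhu}, and a rotation field, as in Allard's study of boundary cones \cite{Allard_boundary}. For $n=2$, a similar alternative between planes and triple junctions was found by Bernstein-Maggi \cite{BernsteinMaggi}. The level of a chord is a variant of the Alexandrov function of Korevaar-Kusner-Solomon \cite{KKS}, and aligning two ends by their torque is classical \cite{HoffmanKarcher}.

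\bigskip

Section \ref{sec_prelim} lists the background we need, and Section \ref{sec_distance} contains the distance inequality and its consequence for cones. Theorems \ref{thm_chords}, \ref{thm_catenoid} and \ref{thm_boundary} are proved in Sections \ref{sec_chords}, \ref{sec_catenoid} and \ref{sec_boundary}, respectively.

\section{Preliminaries and notation}\label{sec_prelim}

We use the same letter for a stationary integral varifold $M$ and its support, and write $\mu_M$ for its measure. The monotonicity formula, the convex hull property, the constancy theorem, and Allard's compactness and regularity theorems are used freely; see \cite{Allard,Simon_GMT}. In particular, the density is at least $1$ on $M$, and near a point of density $1$ the varifold is an embedded real analytic minimal hypersurface. Such points are called \emph{regular}. If the density is less than $2$ everywhere, then almost every point is regular, and every tangent cone also has density less than $2$ everywhere. When stationary integral varifolds converge, their supports converge locally in the Hausdorff sense.

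We write $D$ for the Euclidean gradient and $\nabla,\Div,\Delta$ for the tangential operators. On a cone, $\nabla|x|=x/|x|$ almost everywhere.

\begin{lemma}[two standard facts]\label{lem_facts}
Let $M$ be a stationary integral $n$-varifold in an open set $U\subset\RR^{n+1}$, with density less than $2$ everywhere.
\begin{enumerate}[\upshape (a)]
\item A point of $M$ on the boundary of an open ball disjoint from $M$ is regular.
\item Let $f$ be a smooth submersion from $U$ to $\RR$ or $S^1$ with connected fibers. If $\nabla f=0$ almost everywhere on $M$, then $M$ is a sum of distinct fibers of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A tangent cone $C$ at the point lies in a halfspace, say $\{x_1\ge0\}$. Testing stationarity with $\chi(|x|)e_1$, where $\chi$ is a nonincreasing cutoff, gives $\int\chi'(|x|)\,x_1/|x|\,d\mu_C=0$. Hence $C\subset\{x_1=0\}$, and by the constancy theorem $C$ is a plane of multiplicity one.

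(b) Since $f$ is locally constant on the regular set, $\mu_M$ is concentrated on countably many fibers. For smooth $g$ and $X\in C^1_c(U,\RR^{n+1})$ we have $\int g(f)\Div X\,d\mu_M=\int\Div(g(f)X)\,d\mu_M=0$. Letting $g$ tend to the indicator function of a point shows that the restriction of $M$ to each fiber is stationary. Now apply the constancy theorem.
\end{proof}

Write points of $\RR^{n+1}$ as $x=(\bar x,x_{n+1})$. Put $G(r)=\log r$ if $n=2$ and $G(r)=r^{2-n}/(2-n)$ if $n\ge3$, so that $G'(r)=r^{1-n}$.

\begin{theorem}[Asymptotics of an end \cite{Simon_ends,Schoen}]\label{thm_end}
Let $E$ be a stationary integral $n$-varifold in the complement of a closed ball in $\RR^{n+1}$, with $\mu_E(B(0,r))=O(r^n)$. Assume that, for some $r_j\to\infty$, the varifolds $r_j^{-1}E$ converge away from the origin to $\{x_{n+1}=0\}$ with multiplicity one. Then, outside a compact set, $E$ is the graph of a smooth function $u$ on the exterior of a ball in $\RR^n$, and for some $a,b\in\RR$ and $d\in\RR^n$,
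\begin{equation}\label{expansion}
u(\bar x)=a+b\,G(|\bar x|)+\frac{d\cdot\bar x}{|\bar x|^n}+O(|\bar x|^{-n}).
\end{equation}
The gradient of the remainder is $O(|\bar x|^{-n-1})$.
\end{theorem}

That $E$ is a graph with $Du\to0$ is in \cite[pp. 269--270]{Simon_ends}; a detailed proof is in \cite[Sec. 2]{MaggiNovack}. For the expansion see \cite[Props. 1 and 3]{Schoen} and their proofs, and also \cite{Bers} for $n=2$. The last assertion follows from interior estimates, since the explicit terms in \eqref{expansion} are harmonic on $\RR^n\setminus\{0\}$ and $\sum_i\partial_i^2u=O(|Du|^2|D^2u|)=O(|\bar x|^{2-3n})$.

\section{Hyperbolic distance between minimal hypersurfaces}\label{sec_distance}

Let $e=e_1$, $h(x)=e\cdot x$ and $\HH=\{h>0\}$. For $x,y\in\HH$ set
\begin{equation}
\delta(x,y)=\frac{|x-y|^2}{h(x)h(y)}.
\end{equation}
This equals $2\cosh\operatorname{dist}(x,y)-2$, where the distance is taken in the hyperbolic metric $h^{-2}|dx|^2$. Thus $\delta$ is invariant under dilations, and the sets $\{y:\delta(x,y)<t\}$ are Euclidean balls with compact closure in $\HH$. Minimality always refers to the Euclidean metric.

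\begin{lemma}[distance inequality]\label{lem_distance}
Let $\Sigma\subset\HH$ be a smooth minimal hypersurface, and let $S\subset\HH$ be nonempty, relatively closed and disjoint from $\Sigma$. Assume that for each $x\in\Sigma$ the minimum
\[
\lambda(x)=\min_{y\in S}\delta(x,y)
\]
is attained at a point near which $S$ is a smooth minimal hypersurface. Then
\begin{enumerate}[\upshape (i)]
\item $h\lambda^{-3}$ is subharmonic on $\Sigma$, and
\item the second fundamental form of $\Sigma$ vanishes at every local minimum of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\lambda$ is positive and locally Lipschitz. Fix $x\in\Sigma$ and a minimizing point $y\in S$ as in the hypothesis, and put
\[
\lambda_0=\delta(x,y),\qquad q=\frac{x-y}{h(y)},\qquad \kappa=\frac{h(x)}{h(y)}=1+h(q),\qquad \xi=2q-\lambda_0e.
\]
Then $|q|^2=\kappa\lambda_0$. In particular $(\kappa-1)^2\le\kappa\lambda_0$, so $\kappa\le\lambda_0+2$, and
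\begin{equation}\label{xi}
|\xi|^2=4\kappa\lambda_0-4\lambda_0(\kappa-1)+\lambda_0^2=\lambda_0(\lambda_0+4)\ge\kappa\lambda_0.
\end{equation}
Let $Jw=w+h(w)q$ be the linear map that fixes $\partial\HH$ and sends $y$ to $x$. For $X,Y\in\HH$ put $z=X-JY$. Then $X-Y=z+h(Y)q$ and $h(X)=h(z)+\kappa h(Y)$, which gives the identity
\begin{equation}\label{identity}
h(X)\big(\delta(X,Y)-\lambda_0\big)=\xi\cdot z+\frac{|z|^2}{h(Y)}.
\end{equation}
Since $y$ minimizes $\delta(x,\cdot)$ on $S$, it follows that $\xi\cdot Jw=0$ for all $w\in T_yS$. Moreover,
\[
|Jw|^2-|w|^2=h(w)\big(2q\cdot w+h(w)|q|^2\big)=h(w)\,\xi\cdot Jw .
\]
Hence $J$ maps $T_yS$ \emph{isometrically} onto $\xi^\perp$.

Let $\theta\in[0,\pi/2]$ be the angle between the hyperplanes $T_x\Sigma$ and $\xi^\perp$. Choose orthonormal bases $v_i$ of $T_x\Sigma$ and $w_i$ of $T_yS$ with $v_i=Jw_i$ for $i<n$ and $v_n\cdot Jw_n=\cos\theta$. Let $X(\alpha)$ and $Y(\alpha)$, for $\alpha$ near $0\in\RR^n$, be the corresponding geodesic normal parametrizations of $\Sigma$ and $S$. By minimality,
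\begin{equation}\label{minimal}
\sum_i\partial_i^2X(0)=\sum_i\partial_i^2Y(0)=0.
\end{equation}

(i) Regard $z=X(\alpha)-JY(\alpha)$ and $\ell=\delta(X(\alpha),Y(\alpha))$ as smooth functions on $\Sigma$ near $x$. Then $\ell\ge\lambda$, with equality at $x$. At $x$ we have
\[
z=0,\qquad \Delta z=0,\qquad |\nabla z|^2=2-2\cos\theta\le2\sin^2\theta,
\]
and \eqref{identity} gives $h|\nabla\ell|=|\xi|\sin\theta$. As $h$ is harmonic on $\Sigma$, every function $f$ satisfies $h\Delta(hf)=\Div(h^2\nabla f)$. Taking the Laplacian of \eqref{identity} and using \eqref{xi}, we get at $x$
\[
\Div(h^2\nabla\ell)=2\kappa|\nabla z|^2\le4\kappa\sin^2\theta\le\frac{4h^2|\nabla\ell|^2}{\ell}.
\]
This says that $\Div(h^2\nabla\ell^{-3})\ge0$, that is, $\Delta(h\ell^{-3})\ge0$, at $x$. Since $h\ell^{-3}$ touches $h\lambda^{-3}$ from below at $x$, the latter is subharmonic in the barrier sense \cite{Calabi}. By comparison with harmonic functions on small balls, it is subharmonic in the usual distributional sense.

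(ii) If $x$ is a local minimum of $\lambda$, then \eqref{identity} is nonnegative at $(X(\alpha),Y(\beta))$ for all small $\alpha,\beta$. The first order terms give $\theta=0$, and the second order terms give
\[
A(\alpha)-B(\beta)+|\alpha-\beta|^2/h(y)\ge0\qquad\text{for all }\alpha,\beta\in\RR^n.
\]
Here $A$ and $B$ are the quadratic parts of $\xi\cdot X$ and $\xi\cdot JY$, and both are trace-free by \eqref{minimal}. Taking $\alpha=\beta$ gives $A\ge B$, hence $A=B$. So the left side is minimal at each point of the diagonal, and differentiating in $\alpha$ there gives $A=0$. But $A$ is a nonzero multiple of the second fundamental form of $\Sigma$ at $x$.
\end{proof}

Let $y^*$ denote the mirror image of $y$ in $\partial\HH$.

\begin{lemma}[cones separated from their mirror image]\label{lem_cone}
Let $C\ne0$ be a stationary integral $n$-dimensional cone in $\RR^{n+1}$ with density less than $2$, such that $C\cap\HH$ is smooth. Assume that $\delta(x,y^*)\ge c>0$ for all $x,y\in C$ with $h(y)<0<h(x)$. Then $C$ is a plane of multiplicity one, or three halfplanes meeting at angles of $120^\circ$.
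\end{lemma}

\begin{proof}
If $C$ lies on one side of $\partial\HH$, it is a plane by Lemma \ref{lem_facts}(a). Otherwise $\Sigma=C\cap\HH$ and $S=C^*\cap\HH$ are nonempty. Minimizing points on $S$ are touched by balls, so they are regular by Lemma \ref{lem_facts}(a), and Lemma \ref{lem_distance} applies. The function $f=\lambda^{-3}$ on $\Sigma$ is bounded, is invariant under dilations, and satisfies $\Div(h^2\nabla f)\ge0$ weakly.

Let $\chi=\chi(|x|)\ge0$ be smooth with compact support. Let $\phi=\phi(h)$ increase linearly from $0$ to $1$ on $[\eps,2\eps]$ and be constant on either side, so that $h|\nabla\phi|\le2$. We test the inequality with $\chi\phi^2f$. Dilation invariance gives $\nabla\chi\cdot\nabla f=0$, so the Cauchy-Schwarz inequality yields
\[
\int_\Sigma\chi\phi^2h^2|\nabla f|^2\le4\int_\Sigma\chi f^2h^2|\nabla\phi|^2\le16c^{-6}\int_{\Sigma\cap\{h\le2\eps\}}\chi .
\]
The right side tends to $0$ with $\eps$. Hence $\lambda$ is locally constant, and $\Sigma$ is totally geodesic by Lemma \ref{lem_distance}(ii). Its components are therefore halfplanes with edges in $\partial\HH$ through the origin. Being disjoint, they have the same edge, say $\Lambda=\{x_1=x_2=0\}$.

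To treat the rest of $C$, write $(x_1,x_2)=(r\cos\vartheta,r\sin\vartheta)$. The rotation field $K=r^2D\vartheta$ is a Killing field orthogonal to $x$. Testing stationarity with $\chi\sin\vartheta\,K$ thus gives
\[
\int\chi\,r\,h\,|\nabla\vartheta|^2\,d\mu_C=0.
\]
(This field is admissible: since $|K|=r$, cutting it off at distance $\eps$ from $\Lambda$ produces a bounded error on a set whose measure tends to $0$.) We know that $\nabla\vartheta=0$ on $C\cap\{h>0\}$, so the same holds almost everywhere on $C\cap\{h<0\}$. It also holds almost everywhere on $C\cap\partial\HH$, where the tangent plane is almost everywhere $\partial\HH$.

By Lemma \ref{lem_facts}(b), applied in $\RR^{n+1}\setminus\Lambda$, the cone $C$ is a sum of halfplanes with edge $\Lambda$. There are at most three by the density bound, and their unit conormals add up to zero by stationarity. The lemma follows.
\end{proof}

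\section{Moving planes for compact varifolds}\label{sec_chords}

We now run the moving plane argument, keeping the notation of Section \ref{sec_distance}.

\begin{proof}[Proof of Theorem \ref{thm_chords}]
If pairs $(x_j,y_j)$ of distinct points of $M$ converge and $(x_j-y_j)/|x_j-y_j|\to e$, then the limit is a chord. Since chords with $x=y$ also form a closed set, the set of all chords is compact, and the largest level is attained. Translate so that this level is $0$, and assume for a contradiction that no chord of level $0$ has an endpoint on $\Gamma$. Note that all points of $M\cap\HH$ are regular.

For $s\ge0$ and $x,y\in M$ with $h(y)<s<h(x)$, put
\[
\delta_s(x,y)=\frac{|x'-y'|^2+(h(x)+h(y)-2s)^2}{(h(x)-s)(s-h(y))},
\]
where the prime denotes projection to $e^\perp$. This is the function $\delta$ of the halfspace $\{h>s\}$, evaluated at $x$ and the mirror image of $y$ in $\{h=s\}$. The denominator is at most $h(x-y)^2$ and $M$ is compact. Therefore
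\begin{equation}\label{limit}
\begin{gathered}
\text{if $\delta_{s_j}(x_j,y_j)\to0$, then along a subsequence}\\
\text{$(x_j,y_j)$ converges to a chord of level $\lim s_j$.}
\end{gathered}
\end{equation}

\begin{claim}[uniform separation]\label{claim_separation}
There is $c>0$ such that $\delta_s\ge c$ for all $s\ge0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_separation}]
By \eqref{limit} and our assumption, there is $c>0$ such that $\delta_s(x,y)\ge c$ whenever $s\ge0$ and $x$ or $y$ lies on $\Gamma$. Fix $s>0$ such that $M$ has points on both sides of $\{h=s\}$. Set $\lambda(x)=\min_y\delta_s(x,y)$ and
\[
\Sigma=\{x\in M: h(x)>s,\ \lambda(x)<c\}.
\]
No chord has level $s$, so $\inf\lambda>0$ by \eqref{limit}. If $x\in\Sigma$, then neither $x$ nor a minimizing $y$ lies on $\Gamma$, and $y$ is regular by Lemma \ref{lem_facts}(a). By Lemma \ref{lem_distance}(i), the positive function
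\[
\psi=(h-s)(\lambda^{-3}-c^{-3})
\]
is subharmonic on $\Sigma$. It tends to $0$ at each point of $\overline\Sigma\setminus\Sigma$, since there $h=s$ or $\lambda=c$. For $\eps>0$ the function $\psi+\eps|x|^2$ has no maximum in $\Sigma$, and letting $\eps\to0$ gives $\psi\le0$. Thus $\Sigma$ is empty. This proves the claim for $s>0$, and the case $s=0$ follows by continuity.
\end{proof}

Now take a chord of level $0$. Since $\delta_0>0$, its endpoints coincide. We may assume that they are the origin, which does not lie on $\Gamma$. Let $C=\lim r_j^{-1}M$ be a tangent cone there. By scale invariance, the bound $\delta_0\ge c$ passes to $C$.

Applying the claim with $s=h(x+y)/2$ gives
\[
|h(x)-h(y)|\le 2c^{-1/2}|x'-y'|\qquad\text{for all }x,y\in M\cap\HH.
\]
So the hypersurfaces $r_j^{-1}M\cap\HH$ are smooth minimal graphs with a common Lipschitz constant, and they eventually have no boundary in any given compact subset of $\HH$. By the interior estimates for the minimal surface equation, $C\cap\HH$ is smooth.

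Since the origin is not a triple junction, Lemma \ref{lem_cone} shows that $C$ is a plane of multiplicity one. The origin is therefore regular, and $e\in C$ because $(0,0)$ is a chord. But then $\delta_0(e,-e)=0$ contradicts the bound $\delta_0\ge c$ on $C$.
\end{proof}

\section{Uniqueness of the catenoid}\label{sec_catenoid}

It remains to apply Theorem \ref{thm_chords} to large compact pieces of $M$.

\begin{proof}[Proof of Theorem \ref{thm_catenoid}]
We may assume that the plane in (i) is $\{x_{n+1}=0\}$. By monotonicity, the density of $M$ is at most $2$. Equality at some point would make $M$ a cone, hence a double plane, contrary to (ii). So the density is less than $2$ everywhere.

By (ii), $M\setminus B$ is the disjoint union of two nonempty relatively closed sets, each of which is stationary outside $B$. Each meets every large sphere about the origin, since otherwise its part inside the sphere would violate the convex hull property. Blow them down along a subsequence of the scales given by (i). By monotonicity and the constancy theorem, both limits are positive integer multiples of $\{x_{n+1}=0\}$, so both have multiplicity one. By Theorem \ref{thm_end}, outside a compact set $M$ consists of two graphs $u_-<u_+$ of the form \eqref{expansion}, with coefficients $a_\pm,b_\pm,d_\pm$. For large $R$, the set $M_R=M\cap\{|\bar x|\le R\}$ is compact and has smooth boundary $\Gamma_R=M\cap\{|\bar x|=R\}$.

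\begin{claim}[balancing]\label{claim_balancing}
Either $M$ is a pair of parallel planes, or there is $b>0$ such that, after a horizontal translation,
\begin{equation}\label{centered}
u_\pm=a_\pm\pm b\,G(|\bar x|)+O(|\bar x|^{-n}),\qquad Du_\pm=\pm b\,\frac{\bar x}{|\bar x|^n}+O(|\bar x|^{-n-1}).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_balancing}]
We use the formula $\int_{M_R}\Div X\,d\mu_M=\int_{\Gamma_R}X\cdot\eta$, where $\eta$ is the outward conormal. Parametrize each component of $\Gamma_R$ over the sphere $\{|\bar x|=R\}$, and write $\omega=\bar x/R$, $u_r=\omega\cdot Du$ and $W=\sqrt{1+|Du|^2}$. The product of $\eta$ with the area factor is
\[
\Big(W\omega-\frac{u_r}{W}Du,\ \frac{u_r}{W}\Big)=\big(\omega+O(R^{2-2n}),\ u_r+O(R^{3-3n})\big).
\]
For the Killing fields $e_{n+1}$ and $x_ie_{n+1}-x_{n+1}e_i$, an end of the form \eqref{expansion} therefore contributes, up to errors $o(1)$ as $R\to\infty$,
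\[
\int_{|\bar x|=R}u_r\to|S^{n-1}|\,b\qquad\text{and}\qquad\int_{|\bar x|=R}(x_iu_r-u\,\omega_i)\to-|S^{n-1}|\,d_i .
\]
Hence $b_-=-b_+$ and $d_-=-d_+$. Put $b=b_+$. The field $x_{n+1}e_{n+1}$ gives
\[
\int_{M_R}|\nabla x_{n+1}|^2\,d\mu_M=b\,R^{1-n}\int_{|\bar x|=R}(u_+-u_-)+o(1).
\]
If $b\le0$, then $\nabla x_{n+1}=0$ almost everywhere, and $M$ is a pair of horizontal planes by Lemma \ref{lem_facts}(b). If $b>0$, moving the origin to $(-d_+/b,0)$ removes the third term of \eqref{expansion} on both ends.
\end{proof}

From now on we assume \eqref{centered}.

\begin{claim}[levels of chords]\label{claim_levels}
Every chord of $M$ in a horizontal direction $e$ has level $0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_levels}]
If not, then after possibly reversing $e$ there is a chord of level $t>0$. Applying Theorem \ref{thm_chords} to $M_R$ with $R=R_j\to\infty$, we find chords $(x_j,y_j)$ of level $t_j\ge t$ with an endpoint on $\Gamma_{R_j}$. Since
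\begin{equation}\label{level}
|\bar x_j|^2-|\bar y_j|^2=2t_j|x_j-y_j|\ge0,
\end{equation}
we have $|\bar x_j|\to\infty$. The two ends play the same role, so we may assume that all $x_j$ lie on the upper one.

By \eqref{centered}, for large $R$ the function $u_+$ strictly increases and $u_-$ strictly decreases along rays in $\{|\bar x|\ge R\}$. Together with the convex hull property, this shows that on $M_R$ and on the lower end
\[
x_{n+1}\le\max_{|\bar x|=R}u_+<\lim_{|\bar x|\to\infty}u_+\le\infty.
\]
As $x_j$ and $y_j$ have the same height, $y_j$ also goes to infinity on the upper end.

For large $|\bar x|$ define $\rho(\bar x)$ by $u_+=a_++b\,G(\rho)$, and put $F=\rho^2-|\bar x|^2$. By \eqref{centered} we have $\rho/|\bar x|=1+O(|\bar x|^{-2})$, and so
\[
DF=\frac2b\rho^nDu_+-2\bar x=O(|\bar x|^{-1}).
\]
If $x_j=y_j$, then $e\cdot Du_+(\bar x_j)=0$, so $2t_j=-e\cdot DF(\bar x_j)$. If $x_j\ne y_j$, then $\rho(\bar x_j)=\rho(\bar y_j)$, so \eqref{level} gives
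\[
2t_j=\frac{F(\bar y_j)-F(\bar x_j)}{|x_j-y_j|}.
\]
The points $\bar x_j,\bar y_j$ can be joined in $\{|\bar x|\ge|\bar y_j|\}$ by a path of length at most $2|x_j-y_j|$. In both cases $t_j=O(|\bar y_j|^{-1})\to0$, contradicting $t_j\ge t$.
\end{proof}

By Claim \ref{claim_levels}, every singular point of $M$ lies on the $x_{n+1}$-axis. Also, on the upper end $e\cdot Du_+(\bar x)=0$ implies $e\cdot\bar x=0$, so $Du_+$ is parallel to $\bar x$. Thus $u_+$ is a nonconstant radial solution of the minimal surface equation, and its graph lies in a catenoid $N$ around the axis.

The catenoid is connected and avoids the axis, away from which $M$ is a closed real analytic hypersurface. Hence $N\subset M$ by analytic continuation. The difference $M-N$ is a stationary integral varifold with density $2-2=0$ at infinity, so it vanishes by monotonicity. Therefore $M=N$.
\end{proof}

\section{Varifolds spanning two convex boundaries}\label{sec_boundary}

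This last application uses two more standard results. By Allard's boundary regularity theorem \cite{Allard_boundary}, density $1/2$ along $\Gamma$ implies that $M$ has smooth boundary $\Gamma$. By the monotonicity formula with boundary \cite{EWW}, the density at $x\in M\setminus\Gamma$ is then at most the sum of the areas of the radial projections of $\Gamma_1$ and $\Gamma_2$ to the unit sphere about $x$, divided by $|S^{n-1}|$.

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
Any $x\in M\setminus\Gamma$ lies in the convex hull of $\Gamma$. If $x\in Q_i$, the projection of $\Gamma_i$ is an equator. Otherwise it bounds a compact convex subset of an open hemisphere, and has smaller area. Hence the density of $M$ is less than $2$.

Suppose that $M\setminus\Gamma$ meets $Q_i$, or that $M$ is tangent to $Q_i$ at a point of $\Gamma_i$. By Lemma \ref{lem_facts}(a) and the classical interior and boundary maximum principles, the flat disk bounded by $\Gamma_i$ is then a component of $M$, contrary to connectedness. So neither happens.

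Write $P=e^\perp$. A chord in direction $e$ with an endpoint on $\Gamma_i$ now either joins two points of $\Gamma_i$, or is a point where $e$ is tangent to $\Gamma_i$. By strict convexity and symmetry, it has level $0$. Theorem \ref{thm_chords}, applied to $\pm e$, shows that all chords have level $0$. Thus each half of $M\setminus P$ is a smooth graph over a relatively open subset of the closed slab that $Q_1$ and $Q_2$ cut out of $P$.

Consider the set of points of $M\setminus P$ whose mirror image lies in $M$. It is closed in $M\setminus P$. It is also open, since near such a point the domains of the two graphs overlap, and the resulting chords have level $0$. It contains $\Gamma\setminus P$, which meets every component of $M\setminus P$ by the convex hull property. Hence $M$ is symmetric in $P$.

If $\Gamma$ is rotationally symmetric, it follows that $M$ is rotationally symmetric and smooth away from the axis. The component of $M$ minus the axis that contains $\Gamma_1$ is transverse to $Q_1$, so it lies in a catenoid and stays away from the axis. By connectedness it is all of $M$.
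\end{proof}

\end{document}
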